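\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\erf}{erf}
\begin{document}

\title{Weak-coupling phase diagram of interacting fermions in a Fibonacci potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We follow to arbitrarily large distances the renormalization flow of spinless fermions with a weak interaction $V$ in a weak Fibonacci potential $\lambda$. The flow never reaches strong coupling: it ends on a Luttinger liquid or on a free critical chain. At half filling the transition lies at the Luttinger parameter $K_c=1+\lambda^2/(12\sqrt5\ln\tau)$, with $\tau$ the golden mean. The Drude weight vanishes linearly there, and the critical phase has dynamical exponent $z=1+2(K_c-K)$. Typical fillings share no critical $K$: attraction makes a fraction $\exp[-\lambda^2/(\pi V^2\sin^2k_F)]$ of them metallic. The distributions of the Drude weight and of $z$ are obtained in closed form.
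\end{abstract}

\maketitle

Quasicrystals \cite{Shechtman} have sharp Bragg peaks and yet conduct poorly. Much of our understanding of their electrons comes from the Fibonacci chain \cite{Jagannathan}. Without interactions, this model is governed by an exact trace map \cite{KKT}, and its spectrum has zero measure however weak the modulation \cite{Suto}. Its scaling exponents vary continuously with the modulation. They are known exactly at the band center \cite{KST}, and to first order for the spectrum as a whole \cite{Sire}.

The interacting chain was treated by Vidal, Mouhanna and Giamarchi \cite{VMG1,VMG2} with a second-order renormalization group (RG). From a numerical evaluation of their flow they located a metal-insulator transition at the free point $K_c=1$ for some fillings, among them one half. Other fillings showed no clean scaling, and for $K<K_c$ the flow ran to a strong coupling regime which was left open. For spin chains with Fibonacci couplings, numerical work suggested stretched exponential scaling in that regime \cite{Hida1}. Real-space decimation, which is controlled at strong modulation, later gave a flow toward free fermions \cite{Hida2,Vieira}. In the Aubry-Andr\'e model, short-range interactions have been found numerically to be weakened by the potential \cite{Vongkovit} and to be irrelevant at the critical point \cite{Goncalves}. To our knowledge, neither the phase boundary of the weakly modulated Fibonacci chain nor the exponents of its nonmetallic phase have been calculated.

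In this Letter we obtain both. The interaction renormalizes the potential as it would a single impurity, while the potential reduces the interaction in proportion to the Fermi velocity. The second effect keeps the whole flow at weak coupling. We solve this flow at half filling, where $K_c$ is shifted away from $1$ and the transition is not of Kosterlitz-Thouless type. We then solve it for typical fillings, where it is driven by rare resonances. The flow equations are derived by perturbative RG, to leading order in the two couplings, and are not claimed as a mathematical theorem about the lattice model. Their solution involves no numerical input or scaling ansatz.

We take the hopping and the lattice spacing as units and consider
\begin{equation}
H=\sum_j\left[-c^\dagger_jc_{j+1}-c^\dagger_{j+1}c_j+Vn_jn_{j+1}+W_jn_j\right],
\end{equation}
with the zero-mean Fibonacci potential
\begin{equation}
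W_j=\lambda\left(\{\theta+j\beta\}-\{\theta+(j+1)\beta\}\right).
\end{equation}
Here $\{\cdot\}$ is the fractional part, $\beta=1/\tau$ and $\tau=(1+\sqrt5)/2$. The two values of $W_j$ differ by $\lambda>0$. The filling is $\rho=k_F/\pi$. For $\lambda=0$ the chain is a Luttinger liquid \cite{Haldane} of right and left movers $R$, $L$, with
\begin{equation}
v_0\simeq2\sin k_F,\qquad g_0\equiv K_0-1\simeq-\frac{Vv_0}{2\pi}.
\label{bare}
\end{equation}
Attraction thus corresponds to $g_0>0$. The harmonics of $W$ have wave vectors $2\pi m\beta$, and we call the integer $m\neq0$ their label. We measure their distance to $2k_F$ by
\begin{equation}
x_m=|m|\,\|\rho-m\beta\|,
\end{equation}
where $\|\cdot\|$ is the distance to the nearest integer. We leave aside the countable set of gapped fillings, for which some $x_m$ vanishes. Two standard arithmetic facts will be used. First,
\begin{equation}
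\|k\beta\|\ge\frac1{3|k|}\qquad(k\ne0).
\label{dioph}
\end{equation}
Second, if $F_n$ is a Fibonacci number, any $F_n$ consecutive multiples of $\beta$ lie, modulo $1$, within $1/F_n$ of the $F_n$ points of an equally spaced grid, one for each point.

The first task is to identify the couplings that must be followed. When $\theta$ increases through $0$, the potentials on sites $-1$ and $0$ are exchanged and nothing else happens. This is a phason flip. Suppose that the modes of wavelength below $e^l$ have been integrated out with a smooth cutoff, and let $U_j$ be any coefficient of the effective action. At every order in $V$ and $\lambda$ it depends on the potential near $j$, with a rapidly decaying dependence on distant sites. Hence $U_j=U(\theta+j\beta)$, where $U$ is a periodic function that varies only by jumps. Its jump at $j\beta$ is the change $\delta U_j$ caused by the flip. An integration by parts gives its Fourier coefficients, and periodicity gives a sum rule:
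\begin{equation}
\hat U_m=\frac1{2\pi im}\sum_j\delta U_j\,e^{-2\pi imj\beta},\qquad\sum_j\delta U_j=0.
\label{flip}
\end{equation}
All the harmonics, including those generated by the RG, are therefore fixed by the action of one local defect.

An operator of dimension $d$ in this defect has RG eigenvalue $1-d$. Near $K=1$ only forward and backward scattering are marginal. Forward scattering, which is proportional to $\sum_j\delta U_j$, vanishes by the sum rule. With a suitable choice of the relative phase of $R$ and $L$, the flip reduces to
\begin{equation}
\delta H=i\,vy\,(R^\dagger L-L^\dagger R)\big|_{j=0},
\label{dH}
\end{equation}
where $v$ is the running velocity and $y$ is a reflection amplitude. Initially $v_0y=\lambda|1-e^{2ik_F}|$, so that $y=\lambda$ at every filling. By Eq.~(\ref{flip}), the harmonics close to $2k_F$ multiply $R^\dagger L$ with the amplitudes
\begin{equation}
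\Delta_m=\frac{vy}{2\pi m}.
\label{Delta}
\end{equation}
At fixed density, the only other couplings that are not irrelevant are $v$ and $g=K-1$.

Backscattering has dimension $K$, which gives the Kane-Fisher equation \cite{KF}
\begin{equation}
\frac{dy}{dl}=-g\,y.
\label{flowy}
\end{equation}
Since $g$ will become small, we must exclude terms such as $y^2$ or $y^3$ from the right-hand side. These would be present at $V=0$. In that case, let $T$ and $T'$ be the transfer matrices of a long segment before and after the flip. The matrix $T^{-1}T'$ is conjugate to the group commutator of the two one-site matrices, whose trace is $2+\lambda^2$ at every energy. This is the invariant of Ref.~\cite{KKT}. Computed from Eq.~(\ref{dH}), the same trace is $2+y^2+O(y^3)$. After a redefinition $y\to y+O(y^2)$, we therefore have $y=\lambda$ at all scales when $V=0$. Every correction to Eq.~(\ref{flowy}) then carries a factor $gy$, and is of relative order $g$ or $y$.

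We next compute the effect of one harmonic on $v$ and $g$, without expanding in $\Delta_m$. The Fermi points lie at a distance $p=\pi\|\rho-m\beta\|$ from the zone boundary of this harmonic, and they stay there since the density is fixed. The dispersion becomes $\pm(v^2p^2+\Delta_m^2)^{1/2}$, so the new velocity is $v'=fv$ with
\begin{equation}
f=\frac1{\sqrt{1+\eta^2}},\qquad\eta=\frac{|\Delta_m|}{vp}=\frac{y}{2\pi^2x_m}.
\label{f}
\end{equation}
With momenta measured from the zone boundary, the projection on the Bloch states at the Fermi level is
\begin{equation}
R=aR'+bL',\qquad L=bR'+aL',
\end{equation}
where $a$ and $b$ are real, $a^2+b^2=1$ and $a^2-b^2=f$. It follows that
\begin{align}
LR&=f\,L'R',\label{pair}\\
R^\dagger L-L^\dagger R&=f\,(R'^\dagger L'-L'^\dagger R').\label{quad}
\end{align}
By Eq.~(\ref{pair}) the vertex $R^\dagger L^\dagger LR$ is multiplied by $f^2$. Since $g$ is proportional to this vertex divided by the velocity, $g'=fg$. By Eq.~(\ref{quad}) the flip keeps the form (\ref{dH}) with $v'y'=fvy$. Thus $y'=y$ for any $\eta$, as the trace invariant requires.

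These factors can be multiplied together. Harmonics with $\eta\ll1$ act at second order, where momentum conservation forbids cross terms in the uniform couplings. A harmonic with $\eta\gtrsim1$, which we call a resonance, has $x_m\lesssim y$. By Eq.~(\ref{dioph}) the labels of two resonances differ by a factor at least of order $1/y$, so they are treated one after the other. The harmonic $m$ is eliminated at a scale $l=\ln|m|+O(1+|\ln x_m|)$. Assigning it to $l=\ln|m|$ changes $y$ only by a relative amount of order $g(1+|\ln x_m|)$. We arrive at
\begin{gather}
g(l)=g_0Z(l),\qquad v(l)=v_0Z(l),\nonumber\\
Z(l)=\prod_{0<|m|\le e^l}\left[1+\left(\frac{y(\ln|m|)}{2\pi^2x_m}\right)^2\right]^{-1/2}.
\label{flowZ}
\end{gather}
Equations (\ref{flowy}) and (\ref{flowZ}), with $y(0)=\lambda$, form a closed system. The terms left out are small relative corrections to the increments of $\ln y$ and $\ln Z$. The Drude weight, proportional to $vK$, is $D=D_0Z(\infty)$ to leading order.

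The relation $g\propto v$ is where we depart from Refs.~\cite{VMG1,VMG2}, and it can be checked in two ways. On the lattice, for any periodic potential, the first-order vertex between the Bloch states $\psi$ and $\psi^*$ is $V|\psi_j\psi^*_{j+1}-\psi^*_j\psi_{j+1}|^2$. This Wronskian is the current, so the vertex is $Vv^2$ and $g=-Vv/2\pi$. In the boson language, second order in one harmonic adds to the action of the field $\phi$ a term proportional to $\int d^2r\,r^{-2K}\cos(2pr_1)(\mathbf r\cdot\nabla\phi)^2$, where $r_1$ is the spatial separation. The angular integration gives $\delta\ln K/\delta\ln v=I_0/I_2$, where, with a convergence factor at infinity,
\begin{equation}
I_n=\int_0^\infty\!dr\,r^{3-2K}J_n(2pr)\propto\frac{\Gamma(2-K+n/2)}{\Gamma(K-1+n/2)}.
\end{equation}
The ratio is $(K-1)/(2-K)$, and near $K=1$ we find again $\delta g=g\,\delta\ln v$. A positive regulator in place of $J_0$ hides the zero at $K=1$ and makes $K$ flow even for free fermions. The analogous problem is known for random potentials \cite{GS}. There the transition is at $K=3/2$, whereas here it lies next to the zero.

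Some consequences of the flow hold at every filling. Each interval of $l$ of length $\ln4$ contains a whole range $F_n<m\le2F_n$, and hence, by the grid property, a label with $x_m<4$. Over this interval $|g|$ loses at least a fraction $c_1y^2$ of its value, while $y^2$ changes by at most $c_2|g|y^2$, with positive numerical constants $c_1$ and $c_2$. Summing over intervals gives
\begin{equation}
|y_\infty^2-y^2(l)|\le C\,|g(l)|,\qquad C=c_2/c_1.
\label{bound}
\end{equation}
For repulsion, $y$ increases but $y_\infty^2\le\lambda^2+C|g_0|$. \emph{The strong coupling length of Ref.~\cite{VMG1} is never reached.} Moreover $y_\infty>0$ forces $Z\to0$. There are thus two phases. In the metal, $Z(\infty)>0$ and $y\to0$. In the critical phase, $D=0$ and the fixed point is a free Fibonacci chain of modulation $y_\infty$. Energies there scale as $ve^{-l}\sim e^{-zl}$, with
\begin{equation}
z-1=-\lim_{l\to\infty}l^{-1}\ln Z(l).
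\label{zdef}
\end{equation}
For attraction, $y(\ln|m|)\ge\lambda|m|^{-g_0}$, so the factor $f$ of a given label tends to zero as $\rho\to m\beta$. This is the familiar limit $K\to1$ next to a commensurate gap \cite{Schulz}. Close enough to that filling the step leaves $Cg<y^2$, and Eq.~(\ref{bound}) gives $y_\infty>0$. Every gap is therefore surrounded by an interval of nonmetallic fillings, and the metallic fillings are nowhere dense.

We now solve the flow at half filling. Associate with $m$ the algebraic integer $\xi=2m\beta-2n-1$, with $n$ chosen so that $|\xi|<1$. Its conjugate is $\xi-2\sqrt5\,m$, so its norm has modulus $4\sqrt5\,x_m[1+O(1/m)]$. Hence $x_m$ is bounded below and there are no resonances. The numbers $\xi$ are congruent to $1$ modulo $2$ in the principal ring $\mathbb Z[\tau]$, where $2$ is a prime of norm $4$. Since $\tau$ generates the three nonzero classes modulo $2$, every ideal prime to $2$ has such generators, and they form one family $\pm\xi\tau^{3k}$. Each of these ideals thus supplies two labels per interval $3\ln\tau$ of $l$. The sum of their inverse squared norms is $(15/16)\,\zeta_{\mathbb Q(\sqrt5)}(2)$, with $\zeta_{\mathbb Q(\sqrt5)}(2)=2\pi^4/(75\sqrt5)$. Therefore
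\begin{equation}
\sum_{0<|m|\le e^l}\frac1{x_m^2}=\frac{2l}{3\ln\tau}\cdot80\cdot\frac{15}{16}\cdot\frac{2\pi^4}{75\sqrt5}+O(1).
\end{equation}
Each label lowers $\ln Z$ by $y^2/(8\pi^4x_m^2)$, and $y$ varies slowly, so the flow becomes
\begin{equation}
\frac{dg}{dl}=-c\,y^2g,\quad\frac{dy}{dl}=-gy,\quad c=\frac1{6\sqrt5\ln\tau}.
\label{half}
\end{equation}
For $V=0$ this gives $z=1+c\lambda^2$. The exact band center exponent \cite{KST} is $z=\operatorname{arcsinh}(2+\lambda^2/2)/(3\ln\tau)$, and its expansion has the same coefficient.

Equations (\ref{half}) conserve $g-cy^2/2$. The sign of this quantity selects the phase, and the transition lies at
\begin{equation}
K_c=1+\frac{\lambda^2}{12\sqrt5\,\ln\tau},
\label{Kc}
\end{equation}
that is, at $V_c\simeq-0.243\,\lambda^2$. A finite attraction is needed to make the chain metallic. For $K_0>K_c$ the flow ends at $g=K_0-K_c$, and
\begin{equation}
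\frac D{D_0}=\frac{K_0-K_c}{K_0-1}.
\label{Dhalf}
\end{equation}
The Drude weight vanishes linearly, with no jump. For $K_0<K_c$ the flow ends at $cy_\infty^2=2(K_c-K_0)$, and
\begin{equation}
z=1+2(K_c-K_0).
\label{zhalf}
\end{equation}
With weak repulsion, an infinitesimal modulation therefore produces $z=3-2K_0$. At the transition $Z=1/(1+2g_0l)$. On both sides the logarithm of the crossover length diverges as $|K_0-K_c|^{-1}$, instead of the inverse square root of a Kosterlitz-Thouless transition.

Typical fillings behave differently, because resonances do occur and they dominate the product (\ref{flowZ}). Let $\rho$ be uniformly distributed in a fixed interval, short enough for $g_0$ to be regarded as constant. Let $\lambda$ and $g_0$ be fixed multiples of a small parameter $\epsilon$. We first show that, as $\epsilon\to0$, the points $(\epsilon\ln|m|,\,x_m/\epsilon)$ form a Poisson process of density $4$. Poisson laws for small denominators are known in related settings \cite{DF}, and the present case has a short proof.

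For small $h$, let $A_m$ be the arc of fillings with $x_m<h$. Its length is $|A_m|=2h/|m|$. If $A_m$ meets $A_{m'}$, with $m'\ne m$ and $|m'|\ge|m|$, then $\|(m-m')\beta\|\le|A_m|$, and Eq.~(\ref{dioph}) gives
\begin{equation}
|m'|\ge\frac1{6|A_m|}.
\label{excl}
\end{equation}
Now take any arc $J$. By the grid property, a block of $F_n$ consecutive multiples of $\beta$ has $F_n|J|+O(1)$ points in $J$. Cutting $N$ consecutive multiples into blocks with $F_n$ of order $(N/|J|)^{1/2}$, we find that $N|J|+O(1+\sqrt{N|J|})$ of them fall in $J$. We weight them by $2h/|m|$ and sum by parts on dyadic ranges of $|m|$. The errors form a geometric series, and for $M\gtrsim1/|J|$,
\begin{equation}
\sum_{M\le|m|\le M'}|J\cap A_m|=|J|\left[4h\ln\frac{M'}M+O(h)\right].
\label{count}
\end{equation}
Only $O(1)$ arcs in each dyadic range straddle an end of $J$, so the same formula holds if we keep only the arcs contained in $J$.

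By Eq.~(\ref{excl}), formula (\ref{count}) with $J=A_m$ covers all the later arcs that meet $A_m$. It can thus be iterated along $|m_1|<\dots<|m_k|$, with thresholds $h_i$ of order $\epsilon$. The mean number of such $k$-tuples is the integral of $\prod_i4h_i\,dl_i$, up to the errors $O(h_i)$ and to excluded separations $l_{i+1}-l_i\lesssim\ln(1/\epsilon)$. Both are negligible on the scale $l\sim1/\epsilon$. All factorial moments therefore tend to those of the Poisson process, which proves the claim. The case $k=2$, on the whole circle of fillings, also gives a bound that we need below: the number of labels with $x_m<h$ in any range of $l$ has a variance at most proportional to its mean.

The flow driven by this process can be solved exactly. Introduce the variables
\begin{equation}
du=\frac{2y}{\pi^2}\,dl,\qquad w=\frac{2\pi^2x}{y}.
\end{equation}
Since $y(l)$ depends only on earlier points, the points $(u_i,w_i)$ are again Poisson distributed, with density $4\,dl\,dx=du\,dw$. The flow now reads
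\begin{align}
Z(u)&=\prod_{u_i<u}\frac{w_i}{\sqrt{1+w_i^2}},\\
y(u)&=\lambda-\frac{\pi^2}2g_0\int_0^uZ(u')\,du',
\label{yu}
\end{align}
and the process $Z(u)$ contains no parameter. If $y$ reaches zero at a finite $u$, which corresponds to $l=\infty$, then $Z$ is still positive and the chain is a metal. If $y$ has a positive limit, the chain is critical. The outcome is decided by the single variable $X=\int_0^\infty Z\,du$, defined by continuing the Poisson process to all $u$.

The Poisson average is $\langle Z(u)^k\rangle=e^{-u\Phi(k)}$, where
\begin{equation}
\Phi(k)=\int_0^\infty\!dw\left[1-\frac{w^k}{(1+w^2)^{k/2}}\right]=\sqrt\pi\,\frac{\Gamma(\frac{k+1}2)}{\Gamma(\frac k2)}.
\end{equation}
To compute $\langle X^n\rangle$ we order the $n$ integration variables and use the independence of disjoint intervals. The resulting product telescopes:
\begin{equation}
\langle X^n\rangle=\frac{n!}{\Phi(1)\cdots\Phi(n)}=\left(\frac2{\sqrt\pi}\right)^n\Gamma\!\left(1+\frac n2\right).
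\end{equation}
The first equality, and telescoping examples of this kind, are known in the theory of exponential functionals of L\'evy processes \cite{BY}. These moments determine the Rayleigh law
\begin{equation}
\mathrm{Prob}(X>s)=e^{-\pi s^2/4}.
\label{Rayleigh}
\end{equation}
By Eq.~(\ref{yu}) the chain is metallic when $g_0>0$ and $X$ exceeds $X_0=2\lambda/(\pi^2g_0)$. For $V<0$ the fraction of metallic fillings is therefore
\begin{equation}
P_{\rm metal}=e^{-\kappa^2},\qquad\kappa=\frac{\lambda}{\sqrt\pi\,|V|\sin k_F}.
\label{main}
\end{equation}
This is our main result. The metallic set is nowhere dense but has positive measure, and this measure vanishes with an essential singularity as $|V|/\lambda\to0$. Even for $\lambda\to0$, the value $K_c=1$ only marks the edge of a region of width proportional to $\lambda$ in which the two phases are interleaved.

We have still to check that the limits $\epsilon\to0$ and $l\to\infty$ commute. For $l\le S/\epsilon$ with $S$ fixed, the labels with $x_m>B\epsilon$ contribute $O(1/B)$ to the mean of $|\ln Z|$, uniformly in $\epsilon$. The other labels are finite in number, so on this range the flow converges in law to the one just solved. For large $S$, and outside a set of small probability, it is then in one of two situations, with a constant $\gamma>0$ independent of $S$.

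In the first, $g\ge2\gamma\epsilon$. As long as $g\ge\gamma\epsilon$, the amplitude $y$ is below $\bar y=\lambda e^{-\gamma\epsilon l}$. With $\bar y$ in place of $y$, one label lowers $\ln Z$ by at most $\bar y/(2\pi|m|)$ on average over all fillings. The mean loss after $S/\epsilon$ is thus $O(e^{-\gamma S}/\gamma)$. By Markov's inequality $Z$ has, with high probability, essentially reached its final value.

In the second, $y\ge2\gamma\epsilon$ and $Z$ is as small as we wish. We apply Chebyshev's inequality with the variance bound above at the values $s=2^ks_0$. Except with probability $O(1/s_0)$, every range $S<\epsilon l<S+s$ with $s\ge s_0$ then contains at least $s$ labels with $x_m<\epsilon$, the mean number being $4s$. As long as $y\ge\gamma\epsilon$, each of them reduces $Z$ by a fixed factor. The remaining change of $\ln y$, which is $\int|g|\,dl$, is then of order $Z(S/\epsilon)$ and is negligible. This completes the derivation of Eq.~(\ref{main}).

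For critical fillings, the variance bound gives a law of large numbers for Eq.~(\ref{zdef}). To leading order,
\begin{equation}
z-1=2\int_0^\infty\!dx\,\ln\left[1+\left(\frac{y_\infty}{2\pi^2x}\right)^2\right]=\frac{y_\infty}\pi.
\end{equation}
Together with Eq.~(\ref{yu}), this yields, for either sign of $V$,
\begin{equation}
z=1+\max\left[0,\ \frac\lambda\pi+\frac\pi2(1-K_0)\,X\right].
\label{ztyp}
\end{equation}
Free fermions have the same exponent at almost every filling. With interactions the exponent is no longer self-averaging, since it is fixed by the first few resonances. As a check, for $V=0$ we have $\langle Z\rangle=e^{-u}=e^{-2\lambda l/\pi^2}$. This is the known decay of the total bandwidth with the period \cite{Sire}, in a convention where the potential is $\pm\lambda/2$.

We turn to transport. For a metallic filling, let $Z_*=D/D_0$ be the value of $Z$ when $y$ vanishes. The later Poisson points are independent of the earlier ones, so $X=X_0+Z_*X'$, where $X'$ is independent of $Z_*$ and has the law (\ref{Rayleigh}). Computing the probability of $X>X_0+s$ in two ways gives, for $s>0$,
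\begin{equation}
\left\langle e^{-\pi s^2/4Z_*^2}\right\rangle=e^{-\pi(X_0+s)^2/4},
\label{laplace}
\end{equation}
where critical fillings contribute zero. Integrating over $s$, we obtain the Drude weight averaged over nearby fillings:
\begin{equation}
\langle D\rangle=D_0\erfc\kappa.
\label{Dmean}
\end{equation}
With $t=\pi s^2/4$, Eq.~(\ref{laplace}) also states that $Z_*^{-2}-1$ has the Laplace transform $e^{-\kappa^2-2\kappa\sqrt t}$. Its inversion gives the whole distribution, for $0\le q<1$:
\begin{equation}
\mathrm{Prob}(D>qD_0)=e^{-\kappa^2}\erfc\frac{\kappa q}{\sqrt{1-q^2}}.
\label{Dlaw}
\end{equation}

These results obey a sum rule. Since the chemical potential $\mu$ satisfies $d\mu/d\rho\simeq\pi v$, metallic states occupy the fraction $\erfc\kappa$ of the $\mu$ axis. The gaps $2|\Delta_m|$ opened in an interval $dl$ occupy the fraction $\langle2Zy\rangle\,dl/\pi^2=\langle Z\,du\rangle$. Their total is $\langle\min(X,X_0)\rangle=\erf\kappa$, and the two fractions add up to one. For repulsion the gaps occupy $\langle X\rangle=1$, so that $\rho(\mu)$ is a complete devil's staircase to this order.

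The weight that a harmonic removes from the Drude peak goes to transitions across its gap, at a frequency $\omega\sim ve^{-l}$ up to factors that do not affect exponents. The optical conductivity integrated from $0$ to $\omega$ is therefore proportional to $Z$ at that scale. After smoothing over the gaps, the critical phase has
\begin{equation}
\sigma(\omega)\sim\omega^{-1/z}.
\end{equation}
At half filling, as long as $Z\simeq1$, we have $\omega\sigma\propto-dZ/dl\propto y^2$. This reproduces the law $\sigma\sim\omega^{2K_0-3}$ of Ref.~\cite{VMG1}, where it was conjectured that another power law takes over at lower frequency. Equation (\ref{zhalf}) supplies that law: for $\lambda^2\ll1-K_0\ll1$, the exponent crosses over from $-1-2(1-K_0)$ to $-1+2(1-K_0)$. At the transition, $\sigma\sim1/(\omega\ln^2\omega)$.

The golden mean entered the analysis of typical fillings only through Eq.~(\ref{dioph}) and the grid property. Both hold, with other constants, for any irrational $\beta$ with bounded continued fraction coefficients. Equations (\ref{main}), (\ref{ztyp}) and (\ref{Dlaw}) are thus the same for all these chains, whether they are self-similar or not, whereas the constant in Eq.~(\ref{Kc}) depends on $\beta$. Our calculation does not cover interactions of the order of the bandwidth. Since $K$ returns to $1$ next to every open gap, we expect critical fillings to survive up to $K_0=2$. How the exponent (\ref{zhalf}) continues toward strong repulsion remains an open question.

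\end{document}
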